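\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Minimum modulus and characteristic]{On the minimum modulus and the characteristic of an entire function: a problem of Shea}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shea asked for the best constant $D(\lambda)$ in the inequality $\limsup_{r\to\infty}\log m(r)/T(r)\ge D(\lambda)$, where $m(r)$ is the minimum modulus and $T(r)$ the Nevanlinna characteristic of an entire function of lower order~$\lambda$. The answer was known only for $\lambda\le1$. We solve the problem on an interval $1<\lambda<\lambda_0$, where we prove that $D(\lambda)=-\pi\lambda/(1+|\sin\pi\lambda|)$. Thus the examples of Ess\'en and Shea are extremal for these orders. We show that they are not extremal for any order between $3/2$ and $2$, and we improve Petrenko's bound $D(\lambda)\ge-\pi\lambda$ for every $\lambda>1$.
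\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Our subject is the minimum modulus of entire functions of order greater than~1. Below order~1 there is a classical theory with sharp constants, in which the extremal functions have their zeros on a ray. Above order~1 much less is known. One reason, discovered by Hayman \cite{H52}, is that the point where the minimum is taken can jump as the radius increases, and a function can exploit such jumps to be unexpectedly small somewhere on every circle.

For a transcendental entire function $f$, the {\it minimum modulus} and the {\it characteristic} are
\[
m(r)=m(r,f)=\min_{|z|=r}|f(z)|,\qquad
T(r)=T(r,f)=\frac1{2\pi}\int_{-\pi}^{\pi}\log^+|f(re^{i\theta})|\,d\theta .
\]
The {\it order} $\rho(f)$ and {\it lower order} $\lambda(f)$ are the upper and lower limits of $\log T(r)/\log r$ as $r\to\infty$. Let $D(\lambda)$ be the largest constant such that
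\[
\limsup_{r\to\infty}\frac{\log m(r,f)}{T(r,f)}\ge D(\lambda)
\]
for all entire functions of lower order $\lambda$. The problem of finding $D(\lambda)$ was posed by Shea in the Canterbury problem list of 1973, and is Problem~2.39 in the collection of Hayman and Lingham \cite{HL}.

As recorded there, results of Valiron and of Edrei and Fuchs give $D(\lambda)=\pi\lambda\cot\pi\lambda$ for $0<\lambda<1/2$ and $D(\lambda)=\pi\lambda\cos\pi\lambda$ for $1/2\le\lambda<1$. For $\lambda\ge1$ the known estimates are
\begin{equation}\label{known}
-\pi\lambda\le D(\lambda)\le-\beta_\lambda,\quad\text{where }
\beta_\lambda=
\begin{cases}
\dfrac{\pi\lambda}{1+|\sin\pi\lambda|}, & 1\le\lambda\le 3/2,\\[2ex]
\pi\lambda/2, & \lambda\ge3/2.
\end{cases}
\end{equation}
The lower bound is Petrenko's theorem \cite{Pe} applied to $1/f$, and the upper bound is due to Ess\'en and Shea \cite{ES}. For $1<\lambda\le3/2$ the value $-\beta_\lambda$ is attained by the Lindel\"of function
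\[
\prod_{j=1}^\infty\bigl(1+z/j^{1/\lambda}\bigr)\exp\bigl(-z/j^{1/\lambda}\bigr).
\]
The two sides of \eqref{known} agree only at $\lambda=1$, and we know of no later improvement of either.

Our main result solves Shea's problem on an interval of orders beyond~1. No regularity of growth is assumed.

\begin{theorem}\label{exact}
There is an absolute constant $\lambda_0>1$ with the following property. If $1<\lambda<\lambda_0$ and $f$ is entire with $\lambda(f)\le\lambda\le\rho(f)$, then
\[
\limsup_{r\to\infty}\frac{\log m(r,f)}{T(r,f)}\ge-\frac{\pi\lambda}{1+|\sin\pi\lambda|}.
\]
Hence $D(\lambda)=-\beta_\lambda$ for $1<\lambda<\lambda_0$.
\end{theorem}

The analogous statement for the maximum modulus $M(r)$ is false. Lindel\"of functions of order greater than~1 have $\limsup\log m(r)/\log M(r)=-1$, but Fryntov \cite{Fr} constructed subharmonic functions of every order greater than~1 for which the corresponding ratio stays below a constant less than $-1$. See \cite{Wa} for recent work on that problem at large orders. The earlier result closest in spirit to Theorem~\ref{exact} is that of Miles \cite{Mi}. He proved that, for orders slightly greater than~1, Lindel\"of functions are extremal in Nevanlinna's problem on zeros and poles, among functions whose counting function is asymptotic to a multiple of a power of~$r$.

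Theorem~\ref{exact} might suggest that $D(\lambda)=-\beta_\lambda$ for all $\lambda>1$. Our second result shows that this is not so.

\begin{theorem}\label{example}
For each $\lambda\in(3/2,2)$ there is an entire function $f$, of order and lower order $\lambda$, such that
\[
\limsup_{r\to\infty}\frac{\log m(r,f)}{T(r,f)}<-\frac{\pi\lambda}{2}.
\]
Hence $D(\lambda)<-\beta_\lambda$ for $3/2<\lambda<2$.
\end{theorem}

The two theorems turn on the same question. A cluster of zeros makes $m(r)$ very small on a short interval of radii. On that interval the function need not be small in its usual direction, and this freedom may be used to lower $m(r)$ at all other radii. Hayman and Fryntov used concentrated zeros in this way. When $3/2<\lambda<2$, we find that the clusters can be placed where they have no effect on $T(r)$. When $\lambda$ is near~1, we show that clusters add so much convexity to $T(r)$ that nothing can be gained.

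Finally, we improve the other side of \eqref{known} at every order greater than~1.

\begin{theorem}\label{general}
We have $D(\lambda)>-\pi\lambda$ for every $\lambda>1$, and $D(\lambda)\ge-0.94\,\pi\lambda$ for $\lambda\ge64$.
\end{theorem}

{\it Remarks}\; 1. All three theorems remain true if $D(\lambda)$ is defined using order in place of lower order. Applying them to $f-a$ gives the corresponding results for the Petrenko deviation of an entire function at a finite value~$a$.

2. These results do not solve Shea's problem for all orders. The proof of Theorem~\ref{exact} is effective, but we have not computed a value of $\lambda_0$, and the exact value of $D(\lambda)$ for $\lambda\ge\lambda_0$ remains open.

Section~\ref{prelim} collects the results that we quote and reduces the lower bounds to statements about subharmonic functions. Theorems~\ref{exact}, \ref{example} and~\ref{general} are then proved in Sections~\ref{exact-proof}, \ref{example-proof} and~\ref{general-proof}, which can be read independently.

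\section{Preliminary results}\label{prelim}

For $u$ subharmonic in $\C$ we write $u(x,\theta)=u(e^{x+i\theta})$, and regard this as a subharmonic function on the cylinder $\R\times(\R/2\pi\Z)$. We put
\[
N(x)=\frac1{2\pi}\int_{-\pi}^{\pi}u(x,\theta)\,d\theta,\quad
T(x)=\frac1{2\pi}\int_{-\pi}^{\pi}u^+(x,\theta)\,d\theta,\quad
L(x)=-\inf_\theta u(x,\theta),
\]
writing $N(x,u)$ and so on when necessary. The functions $N$ and $T$ are increasing and convex. By upper semicontinuity, the infimum defining $L$ is also the essential infimum.

We start with the standard compactness theorem; see \cite[Theorem~4.1.9]{Ho}.

\begin{lemma}\label{compact}
Let $(u_j)$ be a sequence of subharmonic functions in $\C$ which is locally uniformly bounded above and does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$. Along this subsequence, $\limsup u_j(z_j)\le u(z)$ whenever $z_j\to z$.
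\end{lemma}

In this situation $N(x,u_j)\to N(x,u)$ and $T(x,u_j)\to T(x,u)$ locally uniformly, since these are convex functions converging in $L^1_{\rm loc}$.

The next reduction is of a familiar kind; compare Anderson and Baernstein \cite{AB}.

\begin{lemma}\label{limit}
Let $\lambda>1$ and $b>0$. Suppose that $f$ is entire, that $\lambda(f)\le\lambda\le\rho(f)$, and that $\log m(r,f)\le-bT(r,f)$ for all large $r$. Then there is a subharmonic function $u$ in $\C$ such that
\begin{equation}\label{growth}
0\le N(x)\le T(x)\le e^{\lambda x}\ \text{ for } x\in\R,\qquad T(0)=1,
\end{equation}
and
\begin{equation}\label{deep}
L(x)\ge bT(x)\ \text{ for almost every } x\in\R.
\end{equation}
\end{lemma}

\begin{proof}
The characteristic of $f$ has P\'olya peaks of order $\lambda$; see \cite{Ed,DS}. That is, there are $r_j\to\infty$ and $\eps_j\to0$ such that
\[
T(tr_j,f)\le(1+\eps_j)t^\lambda T(r_j,f),\quad\text{for }\eps_j\le t\le1/\eps_j.
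\]
Put $u_j(z)=\log|f(r_jz)|/T(r_j,f)$. Since $\log M(r)\le3T(2r)$ and $T(0,u_j)=1$, Lemma~\ref{compact} allows us to assume that $u_j\to u$ in $L^1_{\rm loc}$. The circular means of $\log|f|$ increase and $T(r_j,f)\to\infty$, so $N(x,u)\ge0$, and \eqref{growth} follows.

For $0<h<1$, let $u_j^h$ be the area mean of $u_j$ over discs of radius $h$ in the cylinder, and let $\mu_j$ be the Riesz measure of $u_j$. Jensen's formula gives
\[
L(x,u_j)\le L(x,u_j^h)+\int\log^+\frac{h}{|x-x'|}\,d\mu_j(x',\theta').
\]
The same inequality for $u$ shows that $L(x,u)$ is locally integrable. Now $u_j^h\to u^h\ge u$ locally uniformly, and the $\mu_j$ are uniformly bounded on compact sets. Integrating over a bounded interval $X$ and letting $j\to\infty$, we obtain
\[
b\int_XT(x,u)\,dx\le\int_XL(x,u)\,dx+C_Xh.
\]
Since $h$ and $X$ are arbitrary, \eqref{deep} holds.
\end{proof}

We shall study $u$ through its Fourier coefficients
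\[
c_k(x)=\frac1{2\pi}\int_{-\pi}^\pi u(x,\theta)e^{-ik\theta}\,d\theta,
\]
a method used at P\'olya peaks by Miles and Shea \cite{MS}. Let $\mu=\Delta u/2\pi$ on the cylinder. The variable of integration for $\mu$ is always $(x',\theta')$. For a bounded function $F$, we write $[F\mu]$ for the projection of the measure $F\mu$ to the $x$-axis, and we put $n=[\mu]$.

\begin{lemma}\label{fourier}
Suppose that \eqref{growth} holds. Then $|c_k|\le2T$ and
\begin{equation}\label{ode}
c_k''-k^2c_k=[e^{-ik\theta'}\mu]
\end{equation}
as distributions. Moreover, $N(x)=\int(x-x')^+\,dn(x')$ and
\begin{equation}\label{ck}
c_k(x)=
\begin{cases}
\displaystyle\frac1k\int_{x'\le x}\sinh k(x-x')\,e^{-ik\theta'}\,d\mu, & 1\le k<\lambda,\\[2.5ex]
\displaystyle-\frac1{2k}\int e^{-k|x-x'|}e^{-ik\theta'}\,d\mu, & k>\lambda.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The mean of $|u(x,\cdot)|$ is $2T-N\le2T$, and \eqref{ode} is the $k$th Fourier coefficient of $\Delta u=2\pi\mu$. In particular $N''=n$. Since $N$ and $N'$ tend to~0 at $-\infty$, we obtain the formula for $N$, and also $n((-\infty,x])\le N(x+1)\le e^{\lambda(x+1)}$. Hence both sides of \eqref{ck} are solutions of \eqref{ode} which are $O(e^{\lambda x})$ on $\R$. Their difference is a combination of $e^{kx}$ and $e^{-kx}$, so it vanishes.
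\end{proof}

To take averages, we use the weights
\begin{equation}\label{weight}
w(x)=\frac{e^{-\lambda x}}{\cosh\delta x},\quad\text{where }0<\delta<1.
\end{equation}
They satisfy
\begin{equation}\label{w-props}
e^{-\delta|t|}\le\frac{e^{\lambda t}w(x+t)}{w(x)}\le e^{\delta|t|},\qquad
\Bigl|\frac{w''}{w}-\lambda^2\Bigr|\le2\lambda\delta+\delta^2.
\end{equation}
If \eqref{growth} holds, then $\int wT\,dx$ and $\int w\,dn$ are finite, and the exponential decay of $e^{\lambda x}w(x)$ justifies all our integrations by parts against $w$.

For Theorem~\ref{general} we also need Baernstein's theorem on the star function \cite[Theorem~A]{Ba}, in the following form.

\begin{lemma}\label{star}
If $u$ is subharmonic in $\C$, then
\[
J(x,t)=\sup\Bigl\{\frac1{2\pi}\int_Eu(x,\theta)\,d\theta: E\subset[-\pi,\pi],\ |E|=2\pi-2t\Bigr\}
\]
is continuous on $\R\times[0,\pi]$, subharmonic in the interior, and concave in $t$.
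\end{lemma}

For Theorem~\ref{example} we need a weak form of Yulmukhametov's approximation theorem \cite{Yu}.

\begin{lemma}\label{approx}
If $u$ is subharmonic and of finite order in $\C$, then there is an entire function $f$ such that $\log|f(z)|-u(z)=O(\log|z|)$ as $z\to\infty$ outside a union of discs whose radii have finite sum.
\end{lemma}

\section{Proof of Theorem~\ref{exact}}\label{exact-proof}

Put
\[
\lambda=1+\eps,\qquad \tau=\frac{\pi}{2\lambda},\qquad \beta=\beta_\lambda=\frac{\pi\lambda}{1-\sin\pi\lambda}.
\]
In this section $C$ and $c$ denote positive absolute constants, $\eps>0$ is smaller than a suitable absolute constant, and $o(1)$ denotes a quantity that depends only on $\eps$ and tends to~0 with $\eps$. Note that $\pi-C\eps\le\beta<\pi$.

Suppose that the theorem fails for this $\lambda$. Then Lemma~\ref{limit} provides a number $b\in(\beta,\pi)$ and a function $u$ satisfying \eqref{growth} and \eqref{deep}. We take $0<\delta<\eps$ in \eqref{weight}.

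We first separate the leading harmonics of $u$. Let
\[
\Gamma(t,\theta)=-\sum_{k\ge2}\frac{e^{-k|t|}}{k}\cos k\theta
=\log\bigl|1-e^{-|t|+i\theta}\bigr|+e^{-|t|}\cos\theta,
\]
and let $\gamma(t)=-\Gamma(t,0)$. Then $|\Gamma(t,\theta)|\le\gamma(t)$ and
\begin{equation}\label{gamma}
\tfrac12e^{-2|t|}\le\gamma(t)\le Ce^{-2|t|}\bigl(1+\log^+(1/|t|)\bigr).
\end{equation}
By Lemma~\ref{fourier},
\begin{equation}\label{rep}
u(x,\theta)=N(x)+2\,{\rm Re}\bigl(c_1(x)e^{i\theta}\bigr)+\int\Gamma(x-x',\theta-\theta')\,d\mu
\end{equation}
almost everywhere. In fact this holds everywhere, because each side is locally a logarithmic potential plus a continuous function, and so is the limit of its means over small discs. We put
\[
a(x)=2|c_1(x)|\le4T(x),\qquad V(x)=\int\gamma(x-x')\,dn(x').
\]
The integral in \eqref{rep} has modulus at most $V(x)$, which is finite almost everywhere.

Our first claim is that \eqref{deep} forces the first harmonic to dominate on every circle.

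\begin{claim}\label{small}
Let $\sigma=21/20$. For all $x$ we have $a(x)>0$ and
\begin{equation}\label{mass}
N(x)+\int\min\{1,e^{-\sigma(x'-x)}\}\,dn(x')\le C\eps a(x).
\end{equation}
Also, $|c_1'/c_1-1|\le C\eps$ almost everywhere.
\end{claim}

\begin{proof}
By \eqref{rep}, $L\le a-N+V$. Next, integrate \eqref{rep} over a half-circle on which the first harmonic is non-negative. The integral of $\cos k(\theta-\theta')$ over a half-circle is zero for even $k\ge2$, and has modulus at most $2/3$ for odd $k\ge3$. Hence
\[
T\ge\frac N2+\frac a\pi-\frac V{3\pi}.
\]
Since $3\le b\le\pi$ and $\pi-b\le C\eps$, it follows from \eqref{deep} that
\begin{equation}\label{NV}
\tfrac52N-\tfrac43V\le C\eps a\quad\text{almost everywhere}.
\end{equation}

Write $\widetilde F(y)=\int_y^\infty e^{-\sigma(x-y)}F(x)\,dx$. This is finite for $F=N,V,a$, since $\lambda<\sigma<2$. By Fubini's theorem,
\begin{equation}\label{tildeN}
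\sigma^2\widetilde N(y)=\sigma N(y)+\int\min\{1,e^{-\sigma(x'-y)}\}\,dn(x').
\end{equation}
Since $\gamma$ decreases with $|t|$, we also have
\[
\widetilde V(y)\le S\int\min\{1,e^{-\sigma(x'-y)}\}\,dn(x'),
\]
where
\[
S=\int_\R e^{-\sigma t}\gamma(t)\,dt=\sum_{k\ge2}\frac2{k^2-\sigma^2}
\le\frac3{4-\sigma^2}\sum_{k\ge2}\frac2{k^2-1}=\frac9{2(4-\sigma^2)}.
\]
Thus $\widetilde V\le\sigma^2S\widetilde N\le\frac74\widetilde N$, and \eqref{NV} gives $\frac16\widetilde N\le C\eps\widetilde a$.

Differentiating \eqref{ck} with $k=1$, we find that almost everywhere
\begin{equation}\label{c1}
|c_1'(x)-c_1(x)|=\Bigl|\int_{x'\le x}e^{-(x-x')}e^{-i\theta'}\,d\mu\Bigr|\le n((-\infty,x])=N'(x).
\end{equation}
So $a'\le a+2N'$, and integration by parts gives $(\sigma-1)\widetilde a\le a+2\sigma\widetilde N$. Therefore $\widetilde N\le C\eps(a+\widetilde N)$, whence $\widetilde N\le C\eps a$. By \eqref{tildeN}, this proves \eqref{mass}.

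If $a$ vanished anywhere, then \eqref{mass} would give $\mu=0$, and Lemma~\ref{fourier} would give $u=0$, contrary to $T(0)=1$. The last assertion follows from \eqref{c1} and \eqref{mass}.
\end{proof}

We can now write $c_1=-\frac12ae^{-i\alpha}$, where $\alpha$ is real and continuous. The first harmonic of $u$ is then $-a(x)\cos(\theta-\alpha(x))$, and
\begin{equation}\label{slow}
|a'/a-1|+|\alpha'|\le C\eps.
\end{equation}
For a point $(x',\theta')$ of the cylinder, define $\varphi\in(-\pi,\pi]$ and $s\in[0,\pi]$ by
\[
\varphi\equiv\theta'-\alpha(x')\pmod{2\pi},\qquad s=\pi-|\varphi|.
\]
For the limit of a Lindel\"of function, $s=0$ on the support of $\mu$. We measure the departure from this case by
\[
I=\int w(x')s^2\,d\mu<\infty .
\]
When a second variable $x$ is present, we write
\[
t=x-x',\qquad d=\alpha(x)-\alpha(x'),\qquad\text{so that }|d|\le C\eps|t|.
\]
The function $c_1'$ is locally of bounded variation and $c_1\ne0$. So we can multiply \eqref{ode}, with $k=1$, by $-2e^{i\alpha}$ and take real and imaginary parts, to obtain
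\begin{equation}\label{polar}
a''-a=a\alpha'^2-2[\mu\cos\varphi],\qquad (a^2\alpha')'=-2a[\mu\sin\varphi].
\end{equation}

The second claim says that the rotation of the first harmonic is small compared with $I$.

\begin{claim}\label{rotation}
We have
\[
\int wa\alpha'^2\,dx\le C\eps I\quad\text{and}\quad
\iint w(x)e^{-2|t|}d^2\,dn(x')\,dx\le C\eps^2I.
\]
\end{claim}

\begin{proof}
By \eqref{slow}, $a$ is increasing and $a^2\alpha'\to0$ at $-\infty$. Since $|\sin\varphi|\le s$, the second equation in \eqref{polar} gives $a(x)|\alpha'(x)|\le2\int_{x'\le x}s\,d\mu$. By the Cauchy--Schwarz inequality and \eqref{mass},
\[
a(x)\alpha'(x)^2\le C\eps\int_{x'\le x}s^2\,d\mu.
\]
The first estimate follows, because $\int_{x'}^\infty w\,dx\le Cw(x')$.

Next, $d^2\le|t|\int\alpha'(y)^2\,dy$, where $y$ runs between $x$ and $x'$. For such $y$, \eqref{w-props} gives
\[
w(x)|t|e^{-2|t|}\le Cw(y)e^{-|x-y|/4}e^{-3|y-x'|/2}.
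\]
Integrate first with respect to $x$ and $x'$, using \eqref{mass}. This bounds the double integral by $C\eps\int wa\alpha'^2\,dy$, and the second estimate follows from the first.
\end{proof}

We now introduce the linear functional
\[
\ell(F)=F(0)+\frac\beta{2\pi}\int_{\tau\le|\theta|\le\pi}F(\theta)\,d\theta,
\]
which vanishes for $F(\theta)=\cos\lambda\theta$. Put $\ell_k=\ell(\cos k\theta)$. Then $|\ell_k|\le C$ and
\begin{equation}\label{l1}
0<\ell_1=1-(\beta/\pi)\sin\tau\le C\eps.
\end{equation}
Let $U(x,\theta)=u(x,\alpha(x)+\theta)$ and $h(x)=\ell(U(x,\cdot))$. By \eqref{rep},
\begin{equation}\label{U}
U(x,\theta)=N(x)-a(x)\cos\theta+\int\Gamma(t,\varphi-d-\theta)\,d\mu,
\end{equation}
and so, for almost every $x$,
\begin{equation}\label{h}
h(x)=\ell_0N(x)-\ell_1a(x)+\int\Phi(t,\varphi-d)\,d\mu,
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(t,\psi)=-\sum_{k\ge2}\ell_k\frac{e^{-k|t|}}k\cos k\psi
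=\Gamma(t,\psi)-\frac\beta{2\pi}\int_{-\tau}^{\tau}\Gamma(t,\psi-\theta)\,d\theta.
\end{equation}
The contradiction will come from estimating $\int wh\,dx$ from both sides. This integral converges absolutely, since $|\Phi|\le C\gamma$.

Two kernel estimates are needed. Let $K$ be either $\Gamma$ or $\Phi$. First,
\begin{equation}\label{K1}
|K(t,\pi+y+z)-K(t,\pi+y)|\le Ce^{-2|t|}\bigl(|y||z|+z^2\bigr),
\end{equation}
provided that $|t|\ge1$ or $|y|+|z|\le3/2$. Indeed, the derivative of $K(t,\cdot)$ vanishes at $\pi$, by symmetry, and its second derivative has modulus at most $Ce^{-2|t|}$ in the stated range. For $\Phi$ this follows from \eqref{Phi}, since $\tau+3/2<\pi/2+3/2<\pi$. Second,
\begin{equation}\label{K2}
|K(t,\psi+z)-K(t,\psi)|\le C\log\bigl(1+|z|/|t|\bigr),\quad\text{for }0<|t|\le1,\ |z|\le1.
\end{equation}
This holds because $|1-e^{-|t|+i\psi}|$ is at least $|t|/2$ and changes by at most $|z|$ when $\psi$ changes by $z$.

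We call the pair consisting of $x$ and $(x',\theta')$ {\it singular} if $|t|<1$ and $s>1$, and {\it regular} otherwise. For regular pairs we use \eqref{K1}, noting that $\varphi\equiv\pi\pm s$, and that $s+|d|\le1+C\eps$ if $|t|<1$.

\begin{claim}\label{lower}
There is a constant $C_\lambda$, depending only on $\lambda$, such that
\[
\int wh\,dx\ge cI-C_\lambda\delta\int wa\,dx.
\]
\end{claim}

\begin{proof}
We first replace $\Phi(t,\varphi-d)$ by $\Phi(t,\varphi)$ in \eqref{h}. For regular pairs the error is at most
\[
Ce^{-2|t|}(s|d|+d^2)\le Ce^{-2|t|}(\eps s^2+d^2/\eps),
\]
by \eqref{K1}. For singular pairs it is at most $C\eps\le C\eps s^2$, by \eqref{K2}. By Claim~\ref{rotation}, the resulting error in $\int wh\,dx$ is at most $C\eps I$.

Let $\approx$ denote equality up to an error of at most $C_\lambda\delta\int wa\,dx$. Note that $\int w\,dn=\int w''N\,dx\le C\int wa\,dx$. By \eqref{w-props}, \eqref{polar} and \eqref{Phi},
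\begin{align*}
\lambda^2\int wN\,dx&\approx\int w\,d\mu,\\
(\lambda^2-1)\int wa\,dx&\approx\int wa\alpha'^2\,dx-2\int w\cos\varphi\,d\mu,\\
\iint w(x)\Phi(t,\varphi)\,d\mu\,dx&\approx\int w\sum_{k\ge2}\frac{2\ell_k\cos k\varphi}{\lambda^2-k^2}\,d\mu.
\end{align*}
Since $\ell_1/(\lambda^2-1)\le C$, another use of Claim~\ref{rotation} gives
\begin{equation}\label{with-g}
\int wh\,dx\ge\int wg(\varphi)\,d\mu-C\eps I-C_\lambda\delta\int wa\,dx,
\end{equation}
where
\[
g(\varphi)=\frac{\ell_0}{\lambda^2}+\sum_{k\ge1}\frac{2\ell_k\cos k\varphi}{\lambda^2-k^2}.
\]
This function is the unique solution on the circle of
\[
g''+\lambda^2g=2\pi\delta_0+\beta\,{\bf 1}_{\{|\varphi|\ge\tau\}},
\]
where $\delta_0$ is the unit mass at~0. Therefore
\[
g(\varphi)=\frac\beta{\lambda^2}
\begin{cases}
\sin\lambda|\varphi|-\cos\lambda s, & |\varphi|\le\tau,\\
1-\cos\lambda s, & \tau\le|\varphi|\le\pi.
\end{cases}
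\]
Indeed, the right-hand side is continuously differentiable except at~0, where its derivative jumps by $2\beta(1-\sin\pi\lambda)/\lambda=2\pi$.

For $\tau\le|\varphi|\le\pi$ we have $\lambda s\le\pi$, so $g\ge cs^2$. For $|\varphi|\le\tau$ we have $g=\pi(\sin|\varphi|+\cos\varphi)+O(\eps)\ge3$. Hence $g\ge cs^2$ everywhere, and the claim follows from \eqref{with-g}.
\end{proof}

For the upper estimate we must treat separately the circles that pass close to a concentration of mass. Put $\eta=\eps^{1/3}$ and
\[
P_r=\{x:n([x-r,x+r])>\eta r^{1/3}a(x)\},\qquad P=\bigcup_{r}P_r,
\]
where $r$ takes the values $1,\frac12,\frac14,\ldots$. By \eqref{mass},
\begin{equation}\label{r-small}
r^{1/3}\le C\eta^2\quad\text{whenever }P_r\ne\emptyset.
\end{equation}
Let $X$ be any interval of length~1. By \eqref{mass} and \eqref{slow}, $\int_Xn([x-r,x+r])\,dx\le C\eps r\min_Xa$. Hence
\begin{equation}\label{P-small}
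|P_r\cap X|\le C\eta^2r^{2/3}\quad\text{and}\quad|P\cap X|\le C\eta^2.
\end{equation}

\begin{claim}\label{off}
There is a function $R_1\ge0$, with $\int wR_1\,dx\le o(1)I$, such that
\[
h(x)+(b-\beta)T(x)\le R_1(x),\quad\text{for almost every }x\notin P.
\]
\end{claim}

\begin{proof}
Let $x\notin P$. By \eqref{gamma} and \eqref{mass},
\[
V(x)\le C\eps a(x)+C\sum_rn([x-r,x+r])\le C\eta a(x).
\]
It follows from \eqref{U} that $U(x,\theta)\ge U(x,0)$ for $\theta_1\le|\theta|\le\pi$, where $\theta_1=C\eta^{1/2}$.

For $|\theta|\le\theta_1$ we estimate $|\Gamma(t,\varphi-d)-\Gamma(t,\varphi-d-\theta)|$. For singular pairs it is at most $Cs^2\log(1+\theta_1/|t|)$, by \eqref{K2}. For regular pairs, \eqref{K1} bounds it by
\[
Ce^{-2|t|}\bigl((s+|d|)|\theta|+\theta^2\bigr)
\le Ce^{-2|t|}\bigl(\eps^{-1/2}\theta^2+\eps^{1/2}(s^2+d^2)\bigr).
\]
By \eqref{mass}, the term containing $\theta^2$ has $\mu$-integral at most $C\eps^{1/2}a\theta^2\le a(1-\cos\theta)$. So \eqref{U} gives $U(x,0)+L(x)\le R_1(x)$, where
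\[
R_1(x)=C\eps^{1/2}\int e^{-2|t|}(s^2+d^2)\,d\mu+C\int_{|t|<1}s^2\log\bigl(1+\theta_1/|t|\bigr)\,d\mu.
\]
By Claim~\ref{rotation},
\[
\int wR_1\,dx\le C\Bigl(\eps^{1/2}+\int_0^1\log(1+\theta_1/t)\,dt\Bigr)I=o(1)I.
\]
Finally, $h(x)\le U(x,0)+\beta T(x)$ by the definition of $\ell$, and $bT\le L$ almost everywhere.
\end{proof}

On $P$ the hypothesis \eqref{deep} may tell us nothing about $h$. In its place we use the convexity that the nearby mass produces.

\begin{claim}\label{on}
We have $\int_Pwh\,dx\le o(1)I$.
\end{claim}

\begin{proof}
We compare $h$ with the continuous function
\[
h_0(x)=\ell_0N(x)-\ell_1a(x)+\int\Phi(t,\pi)\,dn(x'),
\]
which satisfies $|h_0|\le Ca$. Using \eqref{K1} with $y=0$ for regular pairs, and $|\Phi|\le C\gamma$ for singular pairs, we get
\[
|h-h_0|\le R_2:=C\int\gamma(t)s^2\,d\mu+C\int e^{-2|t|}d^2\,dn.
\]
By \eqref{gamma}, \eqref{P-small} and the Cauchy--Schwarz inequality on unit intervals, we have $\int_Pw(x)\gamma(x-x')\,dx\le C\eta w(x')$. Together with Claim~\ref{rotation}, this gives
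\begin{equation}\label{R2}
\int wR_2\,dx\le CI\quad\text{and}\quad\int_PwR_2\,dx\le C\eta I.
\end{equation}
By Claim~\ref{off}, $h_0^+\le R_1+R_2$ almost everywhere outside $P$, so
\begin{equation}\label{outside}
\int_{\R\setminus P}wh_0^+\,dx\le CI.
\end{equation}

We next show that, as measures,
\begin{equation}\label{convex}
h_0''\ge n-a\,dx.
\end{equation}
For $|\theta|\le\tau$ we have $\partial_t\Gamma(0+,\pi-\theta)=\cos\theta-\frac12$. So, by \eqref{Phi}, the derivative of the even function $\Phi(\cdot,\pi)$ jumps by $2\ell_1-\ell_0+\beta$ at $t=0$. Elsewhere its second derivative has modulus at most $Ce^{-2|t|}$. Also $N''=n$, and $a''\le2a\,dx+2n$ by \eqref{polar}. Hence, by \eqref{mass} and \eqref{l1},
\[
h_0''\ge\bigl(\ell_0-2\ell_1+(2\ell_1-\ell_0+\beta)\bigr)n-C\eps a\,dx=\beta n-C\eps a\,dx,
\]
which implies \eqref{convex}.

Now let $x\in P_r$ and put $\rho=\frac14\eta r^{1/3}$. By \eqref{r-small}, $\rho\ge4r$. For $\rho/2\le y\le\rho$, we integrate \eqref{convex} against $(y-|x'-x|)^+$ to obtain
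\[
h_0(x+y)+h_0(x-y)-2h_0(x)\ge\tfrac12y\,\eta r^{1/3}a(x)-2y^2a(x)\ge0.
\]
Averaging over $y$ gives
\[
h_0^+(x)\le\frac1\rho\int_{x-\rho}^{x+\rho}h_0^+(x')\,dx',\quad\text{for }x\in P_r.
\]
By Fubini's theorem and \eqref{P-small},
\[
\int_{P_r}wh_0^+\,dx\le\frac{C\eta^2r^{2/3}}\rho\int wh_0^+\,dx\le C\eta r^{1/3}\int wh_0^+\,dx.
\]
Summing over $r$, we find that $\int_Pwh_0^+\,dx\le C\eta\int wh_0^+\,dx<\infty$. As $\eta$ is small, \eqref{outside} now gives $\int_Pwh_0^+\,dx\le C\eta I$. The claim follows from this and \eqref{R2}.
\end{proof}

Claims~\ref{lower}, \ref{off} and~\ref{on} together give
\[
cI+(b-\beta)\int_{\R\setminus P}wT\,dx\le o(1)I+C_\lambda\delta\int wa\,dx.
\]
If $\eps$ is less than a suitable absolute constant, then $o(1)\le c$, and we can discard the terms containing $I$. Moreover, $T\ge a/4$, and $wa$ varies by a bounded factor on each unit interval, so \eqref{P-small} shows that $\int_{\R\setminus P}wT\,dx\ge c\int wa\,dx$. Therefore $c(b-\beta)\le C_\lambda\delta$. Letting $\delta\to0$, we contradict $b>\beta$.

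This proves the inequality in Theorem~\ref{exact}. The identity $D(\lambda)=-\beta_\lambda$ then follows from \eqref{known}.

\section{Proof of Theorem~\ref{example}}\label{example-proof}

We construct a subharmonic function that reproduces itself under a scaling of the plane, and then approximate it by $\log|f|$. This scheme goes back to Kjellberg \cite{Kj}. Let $3/2<\lambda<2$ and put
\[
\tau=\frac\pi{2\lambda},\qquad\kappa=\pi-3\tau,\qquad q=\frac\pi{2\kappa},\qquad u_0(x,\theta)=-e^{\lambda x}\cos\lambda\theta.
\]
The restrictions on $\lambda$ say precisely that $0<\kappa<\tau$, so $q>\lambda$. The function equal to $u_0$ for $|\theta|\le3\tau$, and to~0 in the remaining strip $|\theta-\pi|\le\kappa$, has $L=\frac12\pi\lambda T$. We shall put point masses in that strip and then perturb $u_0$.

The function $G(z)=\log|\tanh(qz/2)|$ is subharmonic for $|{\rm Im}\,z|<2\kappa$, and harmonic there except at $z=0$. It is negative for $|{\rm Im}\,z|<\kappa$, vanishes for $|{\rm Im}\,z|=\kappa$, and is $O(e^{-q|{\rm Re}\,z|})$ as $|{\rm Re}\,z|\to\infty$. Since $q>\lambda$, the series
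\[
W(x,\theta)=A\sum_{j\in\Z}e^{\lambda j}G\bigl(x-j+i(\theta-\pi)\bigr),\quad\text{where }A>0,
\]
defines a subharmonic function for $|\theta-\pi|<2\kappa$. It is symmetric about $\theta=\pi$ and satisfies $W(x+1,\theta)=e^\lambda W(x,\theta)$. In the band $|\theta-3\tau|\le\kappa/2$ it is harmonic, and it vanishes on $\theta=3\tau$. Since $u_0=-e^{\lambda x}\sin\lambda(\theta-3\tau)$, we can fix $A$ so small that
\begin{equation}\label{W-small}
|W|\le\tfrac12|u_0|,\quad\text{for }|\theta-3\tau|\le\kappa/2.
\end{equation}
As $W(j,\pi)=-\infty$ for $j\in\Z$, there is then $\xi\in(0,1/2)$ such that
\begin{equation}\label{pocket}
W(x,\pi)\le-2e^{\lambda x},\quad\text{for }{\rm dist}(x,\Z)\le\xi.
\end{equation}

Next, subtracting~1 from a Fej\'er kernel of high degree gives a real trigonometric polynomial
\[
Q(x)=\sum_{0<|k|\le K}Q_ke^{2\pi ikx},\quad\text{with } Q(x)\le-\tfrac12\ \text{ for }{\rm dist}(x,\Z)\ge\xi.
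\]
For $k\ne0$ put $p_k=\lambda+2\pi ik$ and
\[
M_k=1+\frac\lambda2\int_\tau^{3\tau}\cos p_k\theta\,d\theta
=1-\frac\lambda{2p_k}\bigl(\cosh2\pi k\tau+\cosh6\pi k\tau\bigr).
\]
This number is not real, so it is not zero. The function
\[
H(x,\theta)=\sum_{0<|k|\le K}\frac{Q_k}{M_k}e^{p_kx}\cos p_k\theta
\]
is real, harmonic in $\R^2$ and even in $\theta$. It satisfies $H(x+1,\theta)=e^\lambda H(x,\theta)$ and
\begin{equation}\label{H}
H(x,0)+\frac\lambda2\int_\tau^{3\tau}H(x,\theta)\,d\theta=e^{\lambda x}Q(x).
\end{equation}

For small $t>0$ put $u_t=u_0+tH$, and define
\[
u=
\begin{cases}
u_t, & 0\le\theta\le3\tau-\kappa/2,\\
\max\{u_t,W\}, & |\theta-3\tau|\le\kappa/2,\\
W, & 3\tau+\kappa/2\le\theta\le\pi.
\end{cases}
\]
We extend $u$ to be even and $2\pi$-periodic in $\theta$. By \eqref{W-small}, if $t$ is small, then $u_t>W$ on the line $\theta=3\tau-\kappa/2$ and $u_t<W$ on the line $\theta=3\tau+\kappa/2$. Hence $u$ is subharmonic on the cylinder. It is bounded above by a multiple of $e^{\lambda x}$, so it defines a subharmonic function in $\C$, and $u(ez)=e^\lambda u(z)$.

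We now compute $T(x)=\pi^{-1}\int_0^\pi u^+\,d\theta$. The error terms below are uniform in $x$, by the scaling property. There is no contribution from $\theta\ge3\tau+\kappa/2$. In the band we have $W^+\le\frac12u_0^+$, so $W^+>u_t^+$ is possible only where $0<u_0\le2t|H|$. This is a set of values of $\theta$ of length $O(t)$, on which $W^+=O(t)e^{\lambda x}$. Also, the only zeros of $u_0(x,\cdot)$ in $[0,3\tau+\kappa/2]$ are the simple zeros $\tau$ and $3\tau$, and $u_0>0$ between them. Therefore
\[
\pi T(x)=\int_\tau^{3\tau}u_t\,d\theta+O(t^2)e^{\lambda x}
=\frac2\lambda e^{\lambda x}+t\int_\tau^{3\tau}H\,d\theta+O(t^2)e^{\lambda x}.
\]
If ${\rm dist}(x,\Z)\ge\xi$, then \eqref{H} gives
\[
u(x,0)+\tfrac12\pi\lambda T(x)=\bigl(tQ(x)+O(t^2)\bigr)e^{\lambda x}\le\bigl(-\tfrac12t+O(t^2)\bigr)e^{\lambda x}.
\]
If ${\rm dist}(x,\Z)\le\xi$, then \eqref{pocket} gives
\[
u(x,\pi)+\tfrac12\pi\lambda T(x)\le\bigl(-1+O(t)\bigr)e^{\lambda x}.
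\]
Fix a sufficiently small $t$. Then $e^{-\lambda x}T(x)$ lies between positive constants, and there is $b>\pi\lambda/2$ such that
\begin{equation}\label{model}
\min\{u(x,0),u(x,\pi)\}\le-bT(x),\quad\text{for all }x\in\R.
\end{equation}

Finally, let $f$ be given by Lemma~\ref{approx}, and put $v_j(z)=e^{-\lambda j}\log|f(e^jz)|$. For large $R$, some circle $|z|=r$ with $R\le r\le2R$ avoids the exceptional discs, so the $v_j$ are locally uniformly bounded above. They converge to $u$ in measure on compact sets, and hence in $L^1_{\rm loc}$, by Lemma~\ref{compact}. Thus $T(x,v_j)\to T(x,u)$ uniformly on $[0,1]$. It follows that $T(r,f)$ is comparable to $r^\lambda$, so $f$ has order and lower order $\lambda$.

Any sequence of radii tending to $\infty$ has a subsequence of the form $r_i=e^{j_i+x_i}$, where $j_i\in\Z$, $x_i\in[0,1]$ and $x_i\to x$. By Lemma~\ref{compact} and \eqref{model},
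\[
\limsup_{i\to\infty}\frac{\log m(r_i,f)}{T(r_i,f)}\le\frac{\min\{u(x,0),u(x,\pi)\}}{T(x,u)}\le-b.
\]
Since $b>\pi\lambda/2$, Theorem~\ref{example} is proved.

\section{Proof of Theorem~\ref{general}}\label{general-proof}

By Lemma~\ref{limit}, it is enough to bound $b$ when \eqref{growth} and \eqref{deep} hold. With $w$ as in \eqref{weight}, write
\[
\langle F\rangle=\int wF\,dx\Big/\int wT\,dx.
\]
We let $\delta\to0$ along a sequence for which $\langle N\rangle$ has a limit $\nu\in[0,1]$. We obtain two bounds for $b$, one useful when $\nu$ is large and the other when $\nu$ is small.

The first bound is
\begin{equation}\label{first}
b\le\pi\lambda\sqrt{1-\nu^2}.
\end{equation}
This is an averaged form of Shea's inequality between deviations and Valiron deficiencies; see \cite{Fu}. To prove it, let $J$ be as in Lemma~\ref{star} and put $j(t)=\langle J(\cdot,t)\rangle$. We have $J(x,0)=N(x)\ge0$ and $J(x,\pi)=0$, so $J\ge0$ by concavity. Also $J\le T$, so $0\le j\le1$. As $t$ decreases to~0,
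\[
\frac{J(x,t)-J(x,0)}t=-\frac1{2\pi t}\inf_{|E|=2t}\int_Eu(x,\theta)\,d\theta
\]
increases to $L(x)/\pi$. Hence $j'(0+)=\langle L\rangle/\pi\ge b/\pi$.

Since $J$ is subharmonic and non-negative, \eqref{w-props} gives $j''\ge-\Lambda^2j$ on $(0,\pi)$, where $\Lambda=\lambda+\delta$. As $j$ is also concave, $j'$ is Lipschitz on $[0,\pi]$, and variation of constants gives
\[
1\ge j(t)\ge\langle N\rangle\cos\Lambda t+\frac b{\pi\Lambda}\sin\Lambda t,\quad\text{for }0\le t\le\frac\pi{2\Lambda}.
\]
Maximising over $t$ and letting $\delta\to0$, we obtain \eqref{first}.

The second bound is
\begin{equation}\label{second}
b\le B(\nu):=2\sum_{k\ge1}\min\Bigl\{2,\frac{\nu\lambda^2}{|k^2-\lambda^2|}\Bigr\},
\end{equation}
where the minimum is taken to be~2 if $k=\lambda$. Indeed, since $N\ge0$, we have $L\le2\sum_{k\ge1}|c_k|$. By Lemma~\ref{fourier}, $\langle|c_k|\rangle\le2$. For $k\ne\lambda$, it follows from \eqref{ck} and \eqref{w-props} that
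\[
\int w|c_k|\,dx\le\frac{1+O(\delta)}{|k^2-\lambda^2|}\int w\,dn
=\frac{\lambda^2+O(\delta)}{|k^2-\lambda^2|}\int wN\,dx\quad\text{as }\delta\to0,
\]
where the implied constants depend on $\lambda$ but not on $k$. This gives \eqref{second}.

Since $B$ is increasing, \eqref{first} and \eqref{second} show that, for any $\nu_0\in(0,1)$,
\begin{equation}\label{both}
-D(\lambda)\le\max\Bigl\{B(\nu_0),\ \pi\lambda\sqrt{1-\nu_0^2}\Bigr\}.
\end{equation}
As $\nu_0\to0$, the quantity $B(\nu_0)$ tends to~0 if $\lambda$ is not an integer, and to $4<\pi\lambda$ if $\lambda\ge2$ is an integer. Hence $D(\lambda)>-\pi\lambda$ for all $\lambda>1$.

For large $\lambda$, take $\nu_0=0.35$, so that $\sqrt{1-\nu_0^2}<0.94$. The function $\omega(y)=\min\{2,\nu_0/|1-y^2|\}$ increases on $[0,1]$ and decreases on $[1,\infty)$, so
\[
B(\nu_0)=2\sum_{k\ge1}\omega(k/\lambda)\le2\lambda\int_0^\infty\omega(y)\,dy+4.
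\]
With $y_1=\sqrt{0.825}$ and $y_2=\sqrt{1.175}$, we have
\[
\int_0^\infty\omega(y)\,dy=\frac{\nu_0}2\log\frac{(1+y_1)(y_2+1)}{(1-y_1)(y_2-1)}+2(y_2-y_1)=1.4445\ldots.
\]
Thus $B(\nu_0)\le2.89\lambda+4\le0.94\,\pi\lambda$ for $\lambda\ge64$. By \eqref{both}, this proves Theorem~\ref{general}.

\end{document}
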